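\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[Finsler metrics admitting two projective vector fields]{Finsler metrics on surfaces admitting two projective vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to coordinate change and projective equivalence, all Finsler metrics on a surface whose Lie algebra of projective vector fields has dimension at least $2$. The list is valid near every point, transitive or not. To realize its entries we prove that every spray on a surface, reversible or not, is locally projectively equivalent to the geodesic spray of a strongly convex Finsler metric, whose norm at one point can be prescribed. This answers a question of \'Alvarez Paiva and Berck.
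\end{abstract}

\maketitle

\section{Introduction}

Finsler metrics on a surface $M$ are \textit{projectively equivalent} when they share their oriented, unparametrized geodesics. A vector field is \textit{projective} when its local flow permutes these curves. We write $\p$ for the Lie algebra of germs of projective vector fields at a point $o$, and call $o$ \textit{transitive} if their values span $T_oM$. The following question goes back to Lie \cite{Lie1882}.

\begin{problem*}
Find local normal forms for the metrics on surfaces with $\dim\p\geq2$.
\end{problem*}

For pseudo-Riemannian metrics, Bryant, Manno and Matveev \cite{BMM} answered it near almost every point, and Manno, Matveev and Salis \cite{MMS} recently treated the remaining points. For Finsler metrics, Lang \cite{Lang} answered it up to projective equivalence under two additional hypotheses: $\dim\p\geq3$, and $o$ is transitive. We remove both.

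In coordinates $z=(x,y)$, with velocities $\xi=(u,v)$, the oriented unparametrized geodesics of a spray are the regular solutions of an equation
\begin{equation}\label{geod}
\dot x\ddot y-\dot y\ddot x=K(x,y,\dot x,\dot y),
\end{equation}
where $K$ is smooth for $\xi\neq0$ and positively $3$-homogeneous in $\xi$. We abbreviate $w=xv-yu$ and $|\xi|=\sqrt{u^2+v^2}$.

\begin{thm}\label{thm1}
Let $F$ be a Finsler metric on a surface and let $o$ be any point with $\dim\p\geq2$. Then in suitable coordinates near $o$ the geodesics of $F$ are given by \eqref{geod} with $K$ from the following table.
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l|c}
 & K & o & \dim\p\\ \hline
(E) & 0 & (0,0) & 8\\ \hline
(R_c) & |\xi|^2\,(|\xi|+\frac c2w)\big/(1+\frac c4|z|^2),\quad c\in\R & (0,0) & 3\\
(S^\pm) & \pm w^3 & (0,0),\ (0,1) & 3\\ \hline
(T1) & P(u,v) & (0,0) & 2\\
(T2) & P(u,v)/x & (1,0) & 2\\
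(N1) & a\,x^{2m+1}v^3+b\,x^muv^2 & (0,0) & 2\\
(N2) & a\,x^{2m}w^3+b\,x^{m-1}uw^2 & (0,0),\ (0,1) & 2\\
(N3) & \begin{cases}x^{-3}(a\,e^{-2/x}w^3+b\,e^{-1/x}uw^2), & x>0\\ 0, & x\leq0\end{cases} & (0,0),\ (0,1) & 2
\end{array}
$$
Here $P$ is any positively $3$-homogeneous function, smooth on $\R^2\setminus0$, apart from the exceptional ones listed in Lemma \ref{exceptional}. The constants satisfy $(a,b)\neq(0,0)$ and $m\in\{\frac12,1,\frac32,\dots\}$, with $b=0$ if $m\notin\mathbb Z$, and with $9a\neq b^2$ in $(N1)$ if $m=1$.

Conversely, every entry describes the geodesics of a Finsler metric near $o$, and its algebra $\p$ has the stated dimension. The only coincidences between entries are the changes of $P$ and of $(a,b)$ listed in Lemma \ref{moduli}.
\end{thm}

The types $(E)$, $(R_c)$, and $(S^\pm)$ at $(0,1)$ make up Lang's list. The point $o$ is non-transitive exactly for $(S^\pm)$ at the origin and for $(N1)$, $(N2)$, $(N3)$. In the pseudo-Riemannian lists \cite{BMM,MMS} the derived algebra of a $2$-dimensional $\p$ has no zeros. So $(N2)$ and $(N3)$ do not occur there. Type $(N3)$ is not analytic, and is flat on exactly one side of a geodesic.

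The converse part of Theorem \ref{thm1} involves an arbitrary function $P$ and geodesics that are in general irreversible. \'Alvarez Paiva and Berck \cite{APB} showed that every \textit{reversible} system of paths on a surface is locally the system of geodesics of a Finsler metric. They asked whether this remains true without reversibility \cite[Question 2]{APB}. For reformulations and special cases see \cite{CMS,LangThesis,Tab}. The answer is yes.

\begin{thm}\label{thm2}
Let a spray on a surface $M$, a point $o\in M$ and a Minkowski norm $F_0$ on $T_oM$ be given. Then on some neighborhood of $o$ there is a Finsler metric $F$ with $F(o,\cdot)=F_0$ whose oriented unparametrized geodesics are those of the spray.
\end{thm}

For $\dim\p=2$ our metrics come from this existence theorem and are not given in closed form. For $\dim\p\geq3$ they are explicit, and Lang's main conclusion extends to all points.

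\begin{cor*}
Near every point with $\dim\p\geq3$, a Finsler metric on a surface is projectively equivalent to a Randers or a Riemannian metric. In suitable coordinates this metric is Euclidean or one of
\begin{equation}\label{explicit}
(R_c)\quad\frac{|\xi|-\frac12w}{1+\frac c4|z|^2},\qquad\qquad
(S^\pm)\quad\frac{\sqrt{|\xi|^2\pm|z|^2w^2}}{1\pm|z|^4},
\end{equation}
the first taken near the origin, the second near the origin or near $(0,\frac12)$. For $\dim\p=2$ the first assertion is false.
\end{cor*}

\textbf{Setup.} All data are $C^\infty$. Minkowski norms are positive, positively homogeneous, smooth away from $0$ and strongly convex, but need not be symmetric. A Finsler metric restricts to such a norm on each whole tangent plane. A spray with coefficients $G^1,G^2$ has $K=2(vG^1-uG^2)$, and every $K$ as in \eqref{geod} arises in this way. We call the family of solutions of \eqref{geod} a \textit{path structure}. It is a \textit{projective connection} if $K$ is a cubic polynomial in $\xi$, and \textit{flat} if $K=0$ in suitable coordinates. Two germs of path structures are \textit{equivalent} if a diffeomorphism respecting the base points carries one to the other.

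\textbf{Structure of the proof.} In Section \ref{sec2} we classify path structures, without reference to a metric. The first step is a dichotomy, obtained by averaging the Douglas curvature to a Riemannian metric.

\begin{lem}\label{dichotomy}
Suppose a path structure on a connected surface admits two linearly independent projective vector fields. Then either it is a projective connection, or it canonically determines a Riemannian metric of constant curvature on the whole surface, for which all local projective vector fields are Killing. In the second case every point is transitive.
\end{lem}

Non-transitive points can therefore occur only for projective connections. These are handled by the next lemma.

\begin{lem}\label{singular}
Let a non-flat germ of a projective connection at $o$ admit a $2$-dimensional algebra $\q$ of projective vector fields which is not transitive at $o$. Then in suitable coordinates it is of type $(N1)$, $(N2)$ or $(N3)$, where $(m,b)=(0,0)$ is also allowed in $(N2)$, and $\q$ is spanned by
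$$
\begin{array}{lll}
(N1) & \partial_y, & x\partial_x-my\partial_y,\\
(N2) & x\partial_y, & x\partial_x-(m+1)y\partial_y,\\
(N3) & x\partial_y, & x^2\partial_x+(x-1)y\partial_y.
\end{array}
$$
Conversely, these vector fields are projective for the respective types.
\end{lem}

In Section \ref{sec3} we construct the metrics. A metric with given geodesics corresponds to a positive density on the space of geodesics that satisfies a linear integral equation; compare \cite{Tab,LangThesis}. After zooming in at $o$, the operator in this equation is close to the backprojection of the Radon transform. We find a right inverse of it with uniform bounds. This step is inspired by the surjectivity theorem of Pestov and Uhlmann \cite{PU} for the adjoint of the X-ray transform.

\textbf{Rigidity.} Replacing $F$ by $cF+\beta$, with $c>0$ and $\beta$ a closed $1$-form, does not change the geodesics. It moves the norm at $o$ only within a $3$-parameter family. By Theorem \ref{thm2}, every germ of a Finsler surface thus has an infinite-dimensional family of projectively equivalent germs beyond these trivial ones. For reversible geodesics such non-rigidity follows from \cite{APB}, and for circles of a fixed radius from \cite{Tab}.

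\section{Sprays with at least $2$-dimensional projective algebra up to projective equivalence}\label{sec2}

\subsection{Classical facts}

A diffeomorphism $\Phi$ with differential $J=D\Phi(z)$ transforms $K$ into $\tilde K$, where
\begin{equation}\label{law}
\tilde K(\Phi(z),J\xi)=\det J\cdot K(z,\xi)+J\xi\wedge D^2\Phi(\xi,\xi)
\end{equation}
and $\wedge$ is the determinant of two vectors. The last term is a cubic polynomial in $\xi$, and it vanishes if $\Phi$ is fractional linear.

A projective vector field $X$ on a connected open set is determined by its $2$-jet at one point. Indeed, the infinitesimal form of \eqref{law} expresses the cubic $\xi\wedge D^2X(\xi,\xi)$ linearly through the $1$-jet of $X$. Differentiating these four equations expresses all third derivatives linearly through the $2$-jet. In particular $\p$ is finite-dimensional and embeds into the corresponding algebra at every nearby point.

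A projective connection is the same as an equation
\begin{equation}\label{ode}
y''=f(x,y,y'),\qquad f(x,y,p)=K(x,y,1,p)=A+Bp+Cp^2+Dp^3 .
\end{equation}
The field $X^1\partial_x+X^2\partial_y$ is projective for it if and only if
\begin{equation}\label{sym}
X^1f_x+X^2f_y+X^3f_p=(X^3_p-X^1_x-pX^1_y)f+X^3_x+pX^3_y,
\end{equation}
where $X^3=X^2_x+p(X^2_y-X^1_x)-p^2X^1_y$. We use two results of Lie, Liouville and Tresse \cite{Lie1891,Liouville,Tresse}; see also \cite{BMM,Lang}.

\begin{itemize}
\item[(I)] A projective connection is locally flat if and only if its Liouville tensor vanishes, and then $\dim\p=8$. Linear equations are flat. If $A,B,C,D$ depend only on $x$, the condition reads
$$C''+3(AD)'+3AD'-BC'=0,\qquad 3D''+3(BD)'-2CC'=0 .$$
\item[(II)] A non-flat germ of a projective connection has $\dim\p\leq3$. If equality holds and $o$ is transitive, the germ is equivalent to $(S^+)$ or $(S^-)$ at $(0,1)$. For these, $\p=\mathfrak{sl}_2(\R)$ acting linearly.
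\end{itemize}

We also need the projective normal coordinates of Veblen and Thomas \cite{VT}, whose construction we recall.

\begin{lem}\label{normal}
A projective connection admits coordinates centered at $o$ in which $K(0,\cdot)=0$ and every projective vector field vanishing at $o$ has the form $\Lambda z+\ell(z)z$, with a matrix $\Lambda$ and a linear form $\ell$.
\end{lem}

\begin{proof}
Fix a torsion-free connection $\nabla$ with the given geodesics. Each geodesic carries its projective parameters. They do not depend on $\nabla$ and are unique up to M\"obius transformations. Let $\gamma_\xi$ be the projectively parametrized geodesic with velocity $\xi\in T_oM$ and zero $\nabla$-acceleration at time $0$. Then $e(\xi)=\gamma_\xi(1)$ is a smooth chart with $e(t\xi)=\gamma_\xi(t)$. Lines through $0$ are geodesics in this chart, so $K(0,\cdot)=0$.

Let $\Phi$ be a local symmetry fixing $o$, with differential $J$ there. Since $\Phi^*\nabla$ is projectively equivalent to $\nabla$, the curve $\Phi\circ\gamma_\xi$ has initial acceleration $-2\Upsilon(\xi)J\xi$ for a linear form $\Upsilon$. Hence $\Phi(\gamma_\xi(t))=\gamma_{J\xi}(t/(1+\Upsilon(\xi)t))$. So $\Phi$ is the fractional linear map $\xi\mapsto J\xi/(1+\Upsilon(\xi))$ in the chart. Apply this to the flow of the vector field.
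\end{proof}

\subsection{An invariant Riemannian metric and proof of Lemma \ref{dichotomy}}

The third $\xi$-derivatives of $K$ are homogeneous of degree $0$. By Euler's identity, the fourth derivative at $\xi$ vanishes whenever one of its arguments is $\xi$. Therefore
$$\partial_\xi^4K(z,\xi)(\zeta,\zeta,\zeta,\zeta)=\mathcal D(z,\xi)\,(\xi\wedge\zeta)^4$$
with a function $\mathcal D$ that is positively homogeneous of degree $-5$ in $\xi$. This is the Douglas curvature. It vanishes identically on $T_zM$ exactly when $K(z,\cdot)$ is a polynomial. By \eqref{law},
$$\tilde{\mathcal D}(\Phi(z),J\xi)=(\det J)^{-3}\,\mathcal D(z,\xi).$$
Let $M^*$ be the open set of points $z$ with $\mathcal D(z,\cdot)\not\equiv0$, and assume $M^*\neq\emptyset$.

We average twice, in the spirit of the Binet--Legendre metric \cite{MT}. For covectors $\eta$ and vectors $\xi$ put
$$\Pi(z,\eta)=\oint\mathcal D(z,\xi)^2\langle\eta,\xi\rangle^8\,|\xi\wedge d\xi|,\qquad
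Q_z(\xi,\xi)=\oint\frac{\langle\eta,\xi\rangle^2}{\sqrt{\Pi(z,\eta)}}\,|\eta\wedge d\eta| .$$
Both integrands are homogeneous of degree $-2$ in the variable of integration, so any star-shaped curve around the origin may be used. The function $\Pi$ is smooth on the whole chart. On $M^*$ it is positive for $\eta\neq0$, and there $Q$ is smooth and positive definite. Substitution gives
$$\tilde\Pi(\Phi(z),J^{-T}\eta)=|\det J|^{-5}\,\Pi(z,\eta),\qquad J^T\tilde QJ=|\det J|^{3/2}\,Q,$$
and so $\det\tilde Q=|\det J|\det Q$. Hence
$$g=(\det Q)^{-3/2}\,Q$$
is a Riemannian metric on $M^*$ that does not depend on the coordinates, and $(\det g)^{-5/2}\Pi$ is a well-defined function on $T^*M^*$. Both are preserved by all local symmetries of the path structure.

A Lie algebra of Killing fields of dimension at least $2$ on a connected surface is transitive at every point. This is clear if the isotropy is trivial. Otherwise the isotropy is spanned by an infinitesimal rotation, and the values at the point form a non-zero subspace invariant under it. Thus the projective vector fields of $M$ are transitive on $M^*$, and $g$ has constant curvature on each component of $M^*$.

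It remains to show that $M^*=M$. If not, there is a segment $\gamma:[0,1]\to M$ in a chart with $\gamma([0,1))$ in a component $M_0$ of $M^*$ and $\gamma(1)\notin M^*$. By transitivity, the minimum of $(\det g)^{-5/2}\Pi$ over the $g$-unit covectors at a point is a constant $c_0>0$ on $M_0$. Let $\lambda_1^2\geq\lambda_2^2$ be the eigenvalues of $g$ in the chart, with $\lambda_i>0$. There is a Euclidean unit covector $\eta$ with $|\eta|_g=1/\lambda_2$, and for it
$$\Pi(z,\eta)\geq c_0(\lambda_1\lambda_2)^5\lambda_2^{-8}\geq c_0\lambda_1^2 .$$
Since $\Pi$ is continuous on the chart, $g$ is bounded along $\gamma([0,1))$. In particular this path has finite $g$-length.

Develop the path into the complete simply connected surface of the same curvature as $M_0$. The developed path converges. The projective vector fields of $M$ develop to an algebra of global Killing fields of dimension at least $2$, which is transitive at the limit point. So there are projective vector fields $X,Y$ such that the $g$-area spanned by $X$ and $Y$ at $\gamma(t)$ has a non-zero limit as $t\to1$. As $g$ is bounded, $X$ and $Y$ are independent at $\gamma(1)$. The orbit of $\gamma(1)$ under their flows is then a neighborhood of $\gamma(1)$ and meets $M^*$. But $M^*$ is invariant under these flows, a contradiction. \qed

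\subsection{Projective connections near a non-transitive point and proof of Lemma \ref{singular}}

We use repeatedly that a smooth germ $k\neq0$ at $x=0$ with $xk'=\nu k$ exists only for integers $\nu\geq0$, and is then a multiple of $x^\nu$.

If $\partial_y$ is projective, the coefficients in \eqref{ode} depend only on $x$. For a further field $\varphi(x)\partial_x+(\lambda y+\psi(x))\partial_y$, condition \eqref{sym} becomes
\begin{equation}\label{sysA}
\begin{aligned}
\varphi D'+(2\lambda-\varphi')D&=0, &\qquad \varphi C'+\lambda C+3\psi'D&=0,\\
(\varphi'+\varphi B)'+2\psi'C&=0, & \varphi A'+(2\varphi'-\lambda)A+\psi'B&=\psi''.
\end{aligned}
\end{equation}

\textit{Step 1: $\q$ is not abelian.} Suppose it is spanned by commuting fields $X_1,X_2$. Where they are independent, there are coordinates in which $A,B,C,D$ are constant. Near an interior point of $\{X_1\wedge X_2=0\}$ with $X_1\neq0$, we can write $X_1=\partial_y$ and $X_2=\psi(x)\partial_y$. Here $\psi'$ vanishes on no interval, so \eqref{sysA} gives $C=D=0$. By (I) the Liouville tensor vanishes on a dense set, hence everywhere, contrary to the hypothesis.

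From now on $X_1,X_2$ is a basis of $\q$ with $[X_2,X_1]=X_1$. We may add multiples of $X_1$ to $X_2$.

\textit{Step 2: the case $X_1(o)\neq0$.} Choose coordinates centered at $o$ with $X_1=\partial_y$. Then $X_2=\varphi(x)\partial_x+(\psi(x)-y)\partial_y$, and \eqref{sysA} holds with $\lambda=-1$. Non-transitivity means $\varphi(0)=0$, and we may assume $\psi(0)=0$.

Suppose $\varphi'(0)=0$. The first three equations of \eqref{sysA} give in turn, near $0$,
$$|D|\leq\mathrm{const}\,|\varphi|,\qquad|C|\leq\mathrm{const}\,|\varphi|,\qquad|\varphi''|\leq\mathrm{const}\,(|\varphi|+|\varphi'|).$$
By Gronwall's inequality $\varphi\equiv0$. Then $C=D=0$ and the germ is flat.

So $\varphi'(0)=1/m$ for some real $m\neq0$, and a change of the coordinate $x$ makes $\varphi=x/m$. The first two equations now read
$$xD'=(2m+1)D,\qquad xC'=mC-3m\psi'D.$$
If $m\leq-1$, they force $D=C=0$. Hence $m>-1$, and
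$$\eta(x)=-m\int_0^1t^{m-1}\psi(tx)\,dt$$
is a smooth solution of $x\eta'+m\eta=-m\psi$. Replacing $y$ by $y+\eta(x)$ makes $\psi=0$. The system \eqref{sysA} then says
$$D=ax^{2m+1},\qquad C=bx^m,\qquad B=A=0,$$
where a coefficient vanishes unless its exponent is a non-negative integer. For $m<0$ the only non-zero solution is $y''=a(y')^3$, which is flat. This leaves $(N1)$. By (I), the case $m=1$, $9a=b^2$ is flat.

\textit{Step 3: if $X_1(o)=0$, there are coordinates with $X_1=x\partial_y$.} We use the coordinates of Lemma \ref{normal} and write $E=x\partial_x+y\partial_y$.

First, \textit{a non-zero projective vector field vanishing at $o$ has non-zero linear part}. This is known from Nagano and Ochiai \cite{NO}, and is seen as follows. The flow of $\ell E$ is $\Phi_t(z)=\lambda z$ with $\lambda=(1-t\ell(z))^{-1}$. Its differential $J=\lambda(\mathrm{Id}+t\lambda\,z\otimes\ell)$ has determinant $\lambda^3$. Fix $z$ with $\ell(z)\neq0$ and let $t\ell(z)\to-\infty$. Then $\lambda\to0$ and $J/\lambda$ stays bounded. If $\ell E$ were projective, \eqref{law} would give $K(z,\xi)=K(\lambda z,J\xi/\lambda)\to0$, and the germ would be flat.

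So $X_1=\Lambda z+\ell_1E$ with $\Lambda\neq0$. We claim that after a linear change of coordinates $X_1=x\partial_y+sxE$ for a constant $s$.

Suppose $X_2(o)\neq0$. The flow of $X_2$ multiplies $X_1$ by exponential factors. Hence $X_1$ vanishes along the $X_2$-orbit $Z$ of $o$, and $\operatorname{div}X_1$ is multiplied by the same factors along $Z$. For $z\in Z\setminus0$ the number $-\ell_1(z)$ is an eigenvalue of $\Lambda$. By continuity $\ell_1=0$ and $\Lambda z=0$ on $Z$. So $\operatorname{div}X_1=\operatorname{tr}\Lambda+3\ell_1$ is constant on $Z$, and must be zero. Thus $\Lambda$ is nilpotent and $\ell_1$ vanishes on its kernel, which is the claim.

Suppose $X_2(o)=0$. The linear parts satisfy the same commutation relation, so $\Lambda$ is nilpotent. We may therefore assume
$$X_1=x\partial_y+\ell_1E,\qquad X_2=Y+\ell_2E,\qquad Y=(\beta+1)x\partial_x+\beta y\partial_y .$$
The quadratic terms of $[X_2,X_1]=X_1$ give $Y\ell_1-x\partial_y\ell_2=\ell_1$. If $\ell_1$ is not a multiple of $x$, this forces $\beta=1$. Choose a linear form $\ell$ with $Y\ell=\ell_2$. In the coordinates $z/(1+\ell(z))$ we have $X_2=2x\partial_x+y\partial_y$, and still $K(0,\cdot)=0$. By \eqref{law},
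$$K(x,y,u,v)=K(\lambda^2x,\lambda y,\lambda u,v)\to0\qquad(\lambda\to0),$$
so the germ is flat. This proves the claim.

In the coordinates $z/(1+sy)$ we now have $X_1=x\partial_y$.

\textit{Step 4: the case $X_1=x\partial_y$.} For this field, \eqref{sym} says $xf_y+f_p=0$. Comparing powers of $p$ shows that $x^4\partial_y^4A=0$. So $A$ is a cubic polynomial in $y$, and $f=A(x,y-xp)$. In other words,
$$f=\sum_{j=0}^3k_j(x)\,(xp-y)^j$$
with smooth functions $k_j$. The relation $[X_2,X_1]=X_1$ gives
$$X_2=x(h+1)\partial_x+(hy+\psi)\partial_y$$
with functions $h(x),\psi(x)$. These formulas extend the equation and both of its symmetries to a strip $\{|x|<\delta\}\times\R$. Put $\chi=x\psi'-\psi$. Condition \eqref{sym} for $X_2$ is the system
\begin{equation}\label{sysB}
\begin{aligned}
x(h+1)k_3'+(4h+2-xh')k_3&=0,\\
x(h+1)k_2'+(3h+2)k_2+3\chi k_3&=0,\\
x(h+1)k_1'+(2h+2+xh')k_1+2\chi k_2&=-h'',\\
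x(h+1)k_0'+(h+2+2xh')k_0+\chi k_1&=\psi''.
\end{aligned}
\end{equation}
If $h(0)=0$, then $x^2k_3$ solves a regular linear homogeneous equation with zero initial value, so $k_3=0$. The same argument then gives $k_2=0$. The equation is linear, hence flat. Therefore $h(0)\neq0$, and $X_2$ has a zero on the line $x=0$ in the strip.

Let $y=\eta(x)$ be a geodesic through this zero, and replace $y$ by $y-\eta(x)$. Then $k_0=0$ and $\psi(0)=0$. The linearized equation $y''=k_1(xy'-y)$ has the solution $x$, and a solution $\sigma$ with $\sigma(0)=1$. In the coordinates $(x/\sigma,y/\sigma)$ we have $k_1=0$ as well. Both changes preserve the formula $X_1=x\partial_y$, so \eqref{sysB} still applies. The point $o$ is somewhere on the line $x=0$. After rescaling $y$ and $X_1$ it is $(0,0)$ or $(0,1)$.

The last equation of \eqref{sysB} gives $\psi''=0$. Subtracting a multiple of $X_1$ from $X_2$, we get $\psi=\chi=0$. The third equation then gives $h=h_0+h_1x$, that is,
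$$X_2=(h_0+1)x\partial_x+h_0y\partial_y+h_1xE .$$

If $h_0\neq-1$, pass to the coordinates $z/(1+sx)$ with $s=h_1/(h_0+1)$. This makes $h_1=0$ and keeps the previous normalizations. With $m+1=-h_0/(h_0+1)$, the first two equations become $xk_3'=2mk_3$ and $xk_2'=(m-1)k_2$. This is $(N2)$, with $m=0$ allowed.

If $h_0=-1$, the first two equations are
$$h_1x^2k_3'=(2-3h_1x)k_3,\qquad h_1x^2k_2'=(1-3h_1x)k_2 .$$
Non-flatness requires $h_1\neq0$, and rescaling $x$ makes $h_1=1$. On each side of $x=0$, the functions $k_3$ and $k_2$ are then multiples of $x^{-3}e^{-2/x}$ and $x^{-3}e^{-1/x}$. These are unbounded as $x\to0^-$, so $k_3=k_2=0$ for $x\leq0$. This is $(N3)$.

The normal forms satisfy \eqref{sysA} or \eqref{sysB}, which proves the converse. \qed

\subsection{Proof of Theorem \ref{thm1}}\label{proof1}

We first consider a $2$-dimensional algebra $\q$ of projective vector fields that is transitive at $o$. Locally it consists of the right-invariant fields of a Lie group. So in suitable coordinates it is spanned either by $\partial_x,\partial_y$ near $(0,0)$, or by $\partial_y,\,x\partial_x+y\partial_y$ near $(1,0)$. By \eqref{law}, the invariant path structures are exactly $(T1)$ and $(T2)$, with arbitrary $P$.

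A coordinate change preserving $\q$ and $o$ is determined by the automorphism it induces on $\q$. The automorphisms are realized by the linear maps in the first case, and by $(x,y)\mapsto(x,\alpha y+\beta(x-1))$ in the second. Hence $P$ is determined by the path structure and $\q$ precisely up to
\begin{equation}\label{subst}
P\mapsto(\det J)^{-1}P\circ J,\qquad
\begin{cases}J\in GL_2(\R) & \text{for }(T1),\\ J(u,v)=(u,\alpha v+\beta u),\ \alpha\neq0 & \text{for }(T2).\end{cases}
\end{equation}

\textit{The list is complete.} Apply Lemma \ref{dichotomy} on a small connected neighborhood of $o$.

Suppose the structure is not a projective connection. Then $o$ is transitive and $\dim\p\leq3$. If $\dim\p=2$, we get $(T1)$ or $(T2)$. If $\dim\p=3$, then $\p$ is the full local Killing algebra of $g$. It is transitive on unit vectors, so all paths have the same constant geodesic curvature, and this constant is not zero. After scaling $g$ and choosing the orientation it equals $1$. The curves of geodesic curvature $1$ for the metric
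$$g_c=(dx^2+dy^2)\big/(1+\tfrac c4|z|^2)^2$$
of curvature $c$ are given by $(R_c)$.

Suppose the structure is a non-flat projective connection. If $o$ is transitive, (II) leaves $(S^\pm)$, $(T1)$ and $(T2)$. If $o$ is not transitive, we note that $\p$ has a $2$-dimensional subalgebra. Indeed, $\dim\p\leq3$, so the only possible exception is $\mathfrak{so}(3)$. This algebra has no subalgebra of codimension $1$, so it would fix $o$. By Step 3 above it would then embed into $\mathfrak{gl}_2(\R)$, which is impossible. So Lemma \ref{singular} applies. Its case $(N2)$ with $m=0$ is $(S^\pm)$, after rescaling $x$.

\textit{The dimension of $\p$.} The structure $(R_c)$ is not a projective connection, so $\dim\p=3$ by Lemma \ref{dichotomy}. For $(S^\pm)$ we use (II).

For the other types we rewrite the structures of Lemma \ref{singular} on $x>0$, where $\q$ is transitive, in the form $(T2)$. For $(N1)$ use the coordinates $(x^{-m},y)$. For $(N2)$ use $(x^{m+2},y/x)$, and for $(N3)$ use $(e^{1/x},y/x)$. The result is
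\begin{equation}\label{cubics}
P(1,p)=\begin{cases}
-(1+\frac1m)\,p+bp^2-map^3 & (N1),\\
-(1-\frac1{m+2})\,p+bp^2-(m+2)ap^3 & (N2),\\
-p+bp^2-ap^3 & (N3).
\end{cases}
\end{equation}

\begin{lem}\label{exceptional}
The structure $(T1)$ has $\dim\p>2$ if and only if $P$ is a cubic polynomial or $P=\pm Q^{3/2}$ with a positive definite quadratic form $Q$. The structure $(T2)$ has $\dim\p>2$ if and only if, up to \eqref{subst}, $P$ is one of
$$\gamma u^3+\delta u^2v,\qquad u^2v\pm v^3,\qquad-\tfrac12u^2v\pm v^3,\qquad|\xi|^2(v+k|\xi|),$$
with constants $\gamma,\delta\in\R$ and $k>0$.
\end{lem}

\begin{proof}
If $P$ is not a polynomial, then $\dim\p>2$ means that the paths have constant non-zero geodesic curvature for a metric of constant curvature, and that $\q$ consists of Killing fields. The sphere has no $2$-dimensional Killing algebra. In the Euclidean plane the only one consists of the translations, which gives $\pm Q^{3/2}$. In the hyperbolic plane each is conjugate to $\langle\partial_y,x\partial_x+y\partial_y\rangle$ in the model $(dx^2+dy^2)/x^2$. There the curves of geodesic curvature $k$ have $K=|\xi|^2(v+k|\xi|)/x$.

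Now let $P(1,p)=P_0+P_1p+P_2p^2+P_3p^3$. By (I), $(T1)$ is always flat, and $(T2)$ is flat if and only if
$$P_2(P_1+2)=9P_0P_3,\qquad3P_3(P_1-1)=P_2^2 .$$
If $P_3=0$, this means $P_2=0$. If $P_3\neq0$, we arrange $P_2=0$ by \eqref{subst}, and the conditions become $P_0=0$, $P_1=1$. This gives the first two families.

By (II), the remaining case is $(S^\pm)$. Every $2$-dimensional subalgebra of $\mathfrak{sl}_2(\R)$ is conjugate to $\langle x\partial_y,x\partial_x-y\partial_y\rangle$. So $P$ is given by the second line of \eqref{cubics} with $m=b=0$, which is the third family.
\end{proof}

The derivatives of $P(1,p)$ at its zeros are invariant under \eqref{subst}. They are $1,-2,-2$ for $p\pm p^3$, and $-\frac12,1,1$ for $-\frac12p\pm p^3$. For the parameters of Theorem \ref{thm1}, the polynomials \eqref{cubics} have degree at least $2$, and their derivative at the zero $p=0$ is less than $-\frac12$. It equals $-2$ only for $(N1)$ with $m=1$, and this structure is flat only if $9a=b^2$. So none of these polynomials is exceptional. Hence $\dim\p=2$ at the points with $x>0$, and therefore also at $o$.

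\textit{Coincidences.} These are described by the following lemma.

\begin{lem}\label{moduli}
Two entries of Theorem \ref{thm1} can be equivalent only if they have the same type, the same base point, and the same $c$, sign or $m$. Two such entries of type $(T1)$ or $(T2)$ are equivalent if and only if they are related by \eqref{subst}. For $(N1)$ and $(N2)$ with $m\notin\mathbb Z$, all $a\neq0$ give equivalent germs. In the other cases of $(N1)$, $(N2)$, $(N3)$, the equivalence is
$$(a,b)\sim(t^2a,tb),\qquad t\neq0,$$
except that $t>0$ is required at $o=(0,1)$ for $(N3)$, and for $(N2)$ with odd $m$.
\end{lem}

\begin{proof}
For $(R_c)$, the metric of Lemma \ref{dichotomy} is a constant multiple of $g_c$, by homogeneity. An equivalence is thus a homothety. It preserves curves of geodesic curvature $\pm1$, so it is an isometry and determines $c$. The types $(S^+)$ and $(S^-)$ differ in the number of real zeros of the polynomial \eqref{cubics} at nearby points. Their two base points differ in transitivity, and neither type is an $(R_c)$, since both are projective connections.

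If $\dim\p=2$, an equivalence $\Phi$ preserves $\p=\q$. This settles $(T1)$ and $(T2)$. For the types $(N)$, normalize $[X_2,X_1]=X_1$. Then $\Phi$ takes $X_1$ to a multiple of $X_1$, and $X_2$ to $X_2+\kappa X_1$ for a constant $\kappa$. The vanishing of $X_1$, or of all of $\q$, at $o$ separates $(N1)$ from the other types and distinguishes the two base points. Also $\Phi$ preserves the line $x=0$, where $\q$ is not transitive. The eigenvalue of $X_2$ normal to this line is $\frac1m$, $\frac1{m+2}$ and $0$ for the three types. So the type and $m$ are invariants.

For $(N1)$ we have $\kappa=0$, because $X_2(o)=0$. For the other types we arrange $\kappa=0$ by composing with the flow of $X_1$. The condition on $X_1$ gives
$$\Phi=(\Phi_1(x),\,\beta y+\eta(x))\quad\text{or}\quad\Phi=(\Phi_1(x),\,\beta y\Phi_1(x)/x+\eta(x)),$$
respectively. For $(N1)$ and $(N2)$, the condition on $X_2$ says that $\Phi_1$ is linear and that $x\eta'=-m\eta$, respectively $x\eta'=-(m+1)\eta$. So $\eta=0$, and $\Phi$ is a diagonal linear map.

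For $(N3)$ it says $\Phi_1=x/(1+sx)$ and $x^2\eta'=(\Phi_1-1)\eta$. Boundedness forces $\eta=0$ for $x\geq0$. For $x<0$ the map $\Phi$ sends lines to lines, so $\eta$ is an affine function of $\Phi_1$ there. By smoothness at $0$ it vanishes.

Finally we substitute these maps. The map $(\alpha x,\beta y)$ replaces $(a,b)$ by $(\alpha^{2m}\beta^2a,\alpha^m\beta b)$ in $(N1)$, and by $(\alpha^{2m+2}\beta^2a,\alpha^{m+1}\beta b)$ in $(N2)$. The map $(x,\beta y)/(1+sx)$ replaces $(a,b)$ by $(t^2a,tb)$ with $t=\beta e^{-s}$ in $(N3)$. It remains to note that $\beta=1$ if $o=(0,1)$.
\end{proof}

This proves Theorem \ref{thm1}, except for the realization of the entries by Finsler metrics. That follows from Theorem \ref{thm2}.

\section{Construction of Finsler metrics with prescribed geodesics}\label{sec3}

\subsection{Randers and Riemannian metrics and proof of the Corollary}

The geodesics of a Randers metric $\sqrt g+\beta$ are the curves whose geodesic curvature with respect to $g$ is $-d\beta/\mathrm{vol}_g$; see e.g.\ \cite[Section 3]{Lang}. The first metric in \eqref{explicit} has $g=g_c$ and $d\beta=-\mathrm{vol}_g$, so it realizes $(R_c)$.

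The second metric also appears, in another normalization, in \cite{MMS}. In polar coordinates $(r,\vartheta)$ its square is
$$\frac{dr^2}{(1\pm r^4)^2}+\frac{r^2\,d\vartheta^2}{1\pm r^4}.$$
By Clairaut's integral, $s=1/r$ satisfies $s_\vartheta^2+s^2\pm s^{-2}=\mathrm{const}$ along non-radial geodesics. Hence $s_{\vartheta\vartheta}+s=\pm r^3$. With $\vartheta$ as parameter we have $\dot z\wedge\ddot z=r^3(s_{\vartheta\vartheta}+s)$ and $w=r^2$, so $K=\pm w^3$. The germs of $(S^\pm)$ at all points other than the origin are equivalent under $SL_2(\R)$. Together with Section \ref{proof1}, this proves the positive part of the Corollary.

For a Randers metric, the part of $K$ that is even in $\xi$ is at each point a multiple of $g(\xi,\xi)^{3/2}$. So it does not change sign on any tangent plane, and by \eqref{law} this property does not depend on the coordinates. It fails for $(T1)$ with $P=(u^2-v^2)|\xi|$. This structure has $\dim\p=2$, and is Finsler metrizable by Theorem \ref{thm2}. \qed

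\subsection{Reduction to an integral equation}

Let $K$ be given near $o=0$. Put $\tau(\theta)=(\cos\theta,\sin\theta)$, $n(\theta)=(-\sin\theta,\cos\theta)$ and $\kappa(z,\theta)=K(z,\tau(\theta))$. Parametrized by Euclidean arc length, the paths are the projections of the integral curves of
$$V=\tau\cdot\nabla+\kappa\,\partial_\theta,$$
where $\nabla$ is the gradient in $z$. We pass to the coordinates $z/\varepsilon$. This replaces $\kappa$ by $\varepsilon\kappa(\varepsilon z,\theta)$, which tends to $0$ in $C^\infty$ on compact sets as $\varepsilon\to0$. We work in the rescaled coordinates and write $B_r$ for the disc of radius $r$ about $0$.

For $\alpha\in S^1$ and $|p|\leq4$, let $\gamma_{\alpha,p}(s)$, $|s|\leq4$, be the path with $\gamma_{\alpha,p}(0)=p\,n(\alpha)$ and initial direction $\tau(\alpha)$. As $\varepsilon\to0$, it tends to $p\,n(\alpha)+s\,\tau(\alpha)$, in $C^\infty$ with respect to $(\alpha,p,s)$. So for small $\varepsilon$ and each $\alpha$, the map $(p,s)\mapsto\gamma_{\alpha,p}(s)$ is a diffeomorphism onto a neighborhood of $\bar B_3$. For $z=\gamma_{\alpha,p}(s)$ define $\phi(z,\alpha)=p$, and let $\Theta(z,\alpha)$ be the angle of $\dot\gamma_{\alpha,p}(s)$. Then
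\begin{equation}\label{close}
\phi\to z\cdot n(\alpha),\qquad\Theta\to\alpha\qquad\text{in }C^\infty(\bar B_3\times S^1)\text{ as }\varepsilon\to0 .
\end{equation}
For small $\varepsilon$, the map $\alpha\mapsto\Theta(z,\alpha)$ is thus a diffeomorphism of the circle. So $(z,\alpha)$ are coordinates on $\bar B_3\times S^1$ in place of $(z,\theta)$. By construction $\alpha$ and $\phi$ are first integrals of $V$, and
\begin{equation}\label{origin}
\nabla\phi=|\nabla\phi|\,n(\Theta),\qquad\phi(0,\alpha)=0,\quad\Theta(0,\alpha)=\alpha,\quad\nabla\phi(0,\alpha)=n(\alpha).
\end{equation}
For $N\in C^\infty(S^1\times\R)$ define
$$TN(z)=\int_{S^1}N(\alpha,\phi(z,\alpha))\,d\alpha .$$

Write the given norm as $F_0=|\xi|f_0(\theta)$, where $\theta$ is the angle of $\xi$. Primes now denote $\partial_\theta$. Strong convexity means $\rho_0:=f_0+f_0''>0$, and integration by parts gives $\int\rho_0\,n\,d\theta=0$.

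The next lemma is a version of the correspondence between metrics and measures in \cite{Tab,LangThesis}.

\begin{lem}\label{criterion}
Suppose $N(\alpha,p)$ is smooth and real, $\partial_pN(\cdot,0)=\rho_0$, and $TN$ is constant near $0$. Then near $0$ there is a Finsler metric $F$ with $F(0,\cdot)=F_0$ whose geodesics are the given paths.
\end{lem}

\begin{proof}
Define $\rho(z,\theta)$ by
$$\rho(z,\Theta(z,\alpha))\,\partial_\alpha\Theta(z,\alpha)=\partial_pN(\alpha,\phi(z,\alpha))\,|\nabla\phi(z,\alpha)| .$$
By \eqref{origin}, $\rho(0,\cdot)=\rho_0$, so $\rho>0$ for $z$ near $0$. Also
\begin{equation}\label{closing}
\int_{S^1}\rho\,n\,d\theta=\int_{S^1}\partial_pN(\alpha,\phi)\,\nabla\phi\,d\alpha=\nabla TN=0 .
\end{equation}
The $2$-forms $\rho\,\iota_V(dx\wedge dy\wedge d\theta)$ and $\partial_pN(\alpha,\phi)\,d\phi\wedge d\alpha$ both annihilate $V$. They take the same value $\rho$ on the pair $(n\cdot\nabla,\partial_\theta)$, so they coincide. The second form is closed, and therefore
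\begin{equation}\label{continuity}
\tau\cdot\nabla\rho+(\kappa\rho)'=0 .
\end{equation}

By \eqref{closing}, the function
$$f(z,\theta)=\int_0^\theta\sin(\theta-t)\,\rho(z,t)\,dt$$
is $2\pi$-periodic in $\theta$, and $f+f''=\rho$. The Lagrangian $L=|\xi|f(z,\theta)$ has $L_\xi=f\tau+f'n$. Along a unit speed curve with Euclidean curvature $k$ we get
$$\tfrac d{ds}L_\xi-L_z=(k\rho+\tau\cdot\nabla f'-n\cdot\nabla f)\,n .$$
Put $e=\kappa\rho+\tau\cdot\nabla f'-n\cdot\nabla f$. Then $e'=(\kappa\rho)'+\tau\cdot\nabla\rho=0$ by \eqref{continuity}, so $e$ depends only on $z$.

Adding a $1$-form $\beta$ to $L$ leaves $\rho$ unchanged and adds $d\beta(\partial_x,\partial_y)$ to $e$. Choose $\beta$ with $d\beta=-e\,dx\wedge dy$. The Euler--Lagrange equation of $F=L+\beta$ is then $(k-\kappa)\rho=0$, so its extremals are the given paths.

The functions $F(0,\cdot)$ and $F_0$ have the same $\rho$, so they differ by a linear form. Adding a constant $1$-form to $\beta$ makes them equal. Then $F>0$ and $\rho>0$ near $0$, so $F$ is a strongly convex Finsler metric there.
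\end{proof}

\subsection{A right inverse for $T$}

\begin{lem}\label{inverse}
For all sufficiently small $\varepsilon$ there is a linear operator $R:C^\infty(\bar B_3,\R)\to C^\infty(S^1\times\R,\R)$ such that
$$TRh=h\ \text{ on }B_1,\qquad\sup|\partial_pRh|\leq C\|h\|_{C^4(\bar B_3)},$$
where $C$ does not depend on $\varepsilon$.
\end{lem}

\begin{proof}
Fix a real function $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For a complex function $g\in H^\infty=\bigcap_sH^s(\R^2)$ put
\begin{align*}
G(r,\alpha)&=\int e^{-ir\phi(z',\alpha)}\chi(z')g(z')\,dz',\\
Sg(\alpha,p)&=\frac1{(2\pi)^2}\int_0^\infty e^{irp}\,G(r,\alpha)\,r\,dr .
\end{align*}
By \eqref{close} we may assume $|\nabla\phi|\geq\frac12$. Integration by parts in $z'$ then gives
$$|\partial_\alpha^jG|\leq C_{j,l}(1+r)^{-l}\|g\|_{H^{l+j}}\qquad(j,l\geq0).$$
The constant $C_{0,4}$ can be chosen independent of $\varepsilon$. So $Sg$ is smooth, and
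\begin{equation}\label{Sbound}
\sup|\partial_pSg|\leq C\|g\|_{H^4}.
\end{equation}

We compute $TS$. For $\eta=r\,n(\alpha)$ put $\Sigma(z,\eta)=r\phi(z,\alpha)$. Then
$$\chi(z)\,TSg(z)=\frac1{(2\pi)^2}\int\!\Big(\int e^{i(\Sigma(z,\eta)-\Sigma(z',\eta))}\chi(z)\chi(z')g(z')\,dz'\Big)d\eta .$$
Following Kuranishi's device (see \cite{Hor}), write the phase as $(z-z')\cdot\zeta$ with
$$\zeta(z,z',\eta)=\int_0^1\nabla\Sigma(z'+t(z-z'),\eta)\,dt .$$
This map is positively $1$-homogeneous in $\eta$. By \eqref{close} it tends to $\eta$ in $C^\infty(\bar B_2\times\bar B_2\times S^1)$. So for small $\varepsilon$ the map $\eta\mapsto\zeta$ is a diffeomorphism of $\R^2\setminus0$. The Jacobian determinant $\Delta(z,z',\zeta)$ of its inverse is homogeneous of degree $0$ in $\zeta$, and tends to $1$ in the same sense. Changing variables and using Fourier inversion, we obtain
\begin{equation}\label{TS}
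\chi\,TSg=\chi^2g+\mathcal Eg,
\end{equation}
where
\begin{align*}
\mathcal Eg(z)&=\frac1{(2\pi)^2}\int\!\Big(\int e^{i(z-z')\cdot\zeta}a(z,z',\zeta)g(z')\,dz'\Big)d\zeta,\\
a(z,z',\zeta)&=\chi(z)\chi(z')\,(\Delta(z,z',\zeta)-1).
\end{align*}
To justify the change of variables, insert the factor $e^{-\delta|\eta|^2}$, which makes the double integral absolutely convergent. After the substitution, each $z'$-derivative of this factor is bounded uniformly in $\delta$ and $\zeta$. The inner integral therefore decays rapidly in $\zeta$, uniformly in $\delta$, and we may let $\delta\to0$.

The amplitude $a$ is supported in $B_2\times B_2$ with respect to $(z,z')$. Each of its $(z,z')$-derivatives tends to $0$ as $\varepsilon\to0$, uniformly in all variables. Write
$$a(z,z',\zeta)=\iint e^{ik\cdot z+ik'\cdot z'}\,\hat a(k,k',\zeta)\,dk\,dk' .$$
Then for every $l$ we have $\sup_\zeta|\hat a|\leq c_l(\varepsilon)(1+|k|+|k'|)^{-l}$ with $c_l(\varepsilon)\to0$. Moreover
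\begin{equation}\label{super}
\mathcal E=\iint e^{ik\cdot z}\circ\hat a(k,k',-i\nabla)\circ e^{ik'\cdot z}\,dk\,dk' .
\end{equation}
On $H^s$ with $s\geq0$, a Fourier multiplier is bounded by the supremum of its symbol, and multiplication by $e^{ik\cdot z}$ has norm at most $C_s(1+|k|)^s$. Hence for small $\varepsilon$ the operator $\mathcal E$ has norm at most $\frac12$ both on $L^2$ and on $H^4$.

Given $h$, let $g=(1+\mathcal E)^{-1}(\chi h)$. Then $\|g\|_{H^4}\leq C\|h\|_{C^4}$. We claim that $g\in H^\infty$. Let $U_b$ be translation by $b\in\R^2$. The operator $\mathcal E_b=U_b\mathcal EU_{-b}$ is given by \eqref{super} with the extra factor $e^{i(k+k')\cdot b}$. So it depends smoothly on $b$ in the operator norm of $L^2$, and its norm is at most $\frac12$. Therefore
$$b\mapsto U_bg=(1+\mathcal E_b)^{-1}U_b(\chi h)$$
is a smooth $L^2$-valued map. This means $g\in H^\infty$.

On $B_1$, equation \eqref{TS} now gives $TSg=g+\mathcal Eg=h$. Since $T$ commutes with taking real parts, $Rh=\operatorname{Re}Sg$ satisfies $TRh=h$ on $B_1$. The estimate follows from \eqref{Sbound}.
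\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

For $\mu\in C^0(S^1,\R)$ define
$$h_\mu(z)=\int_{S^1}\big(\phi(z,\alpha)-z\cdot n(\alpha)\big)\,\mu(\alpha)\,d\alpha,\qquad\mathcal L\mu=\partial_pRh_\mu(\cdot,0).$$
The function $h_\mu$ is smooth, and hence so is $\mathcal L\mu$. By \eqref{close} and Lemma \ref{inverse}, the norm of $\mathcal L$ on $C^0(S^1)$ tends to $0$ with $\varepsilon$. Fix $\varepsilon$ so small that this norm is at most $\frac12$. This choice does not depend on $F_0$.

Solve $\mu-\mathcal L\mu=\rho_0$ in $C^0(S^1)$. Then $\mu=\rho_0+\mathcal L\mu$ is smooth. Put
$$N(\alpha,p)=p\,\mu(\alpha)-Rh_\mu(\alpha,p).$$
We have $\partial_pN(\cdot,0)=\rho_0$. On $B_1$,
$$TN(z)=\int_{S^1}\phi(z,\alpha)\,\mu(\alpha)\,d\alpha-h_\mu(z)=z\cdot\int_{S^1}n\,\mu\,d\alpha$$
is a linear function of $z$. By \eqref{origin}, its gradient at $0$ is $\int\rho_0\,n\,d\alpha=0$. So $TN=0$ on $B_1$, and Lemma \ref{criterion} provides the required Finsler metric. \qed

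\begin{thebibliography}{99}

\bibitem{APB}
J.~C.~\'Alvarez Paiva and G.~Berck.
\newblock Finsler surfaces with prescribed geodesics.
\newblock arXiv:1002.0243, 2010.

\bibitem{BMM}
R.~Bryant, G.~Manno, and V.~Matveev.
\newblock A solution of a problem of Sophus Lie: normal forms of two-dimensional metrics admitting two projective vector fields.
\newblock {\em Math. Ann.}, 340(2):437--463, 2008.

\bibitem{CMS}
M.~Crampin, T.~Mestdag, and D.~J.~Saunders.
\newblock The multiplier approach to the projective Finsler metrizability problem.
\newblock arXiv:1203.3142, 2012.

\bibitem{Hor}
L.~H\"ormander.
\newblock Fourier integral operators. I.
\newblock {\em Acta Math.}, 127:79--183, 1971.

\bibitem{Lang}
J.~Lang.
\newblock Finsler metrics on surfaces admitting three projective vector fields.
\newblock arXiv:1908.02696, 2019.

\bibitem{LangThesis}
J.~Lang.
\newblock {\em Three projective problems on Finsler surfaces}.
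\newblock Dissertation, Friedrich-Schiller-Universit\"at Jena, 2020.

\bibitem{Lie1882}
S.~Lie.
\newblock Untersuchungen \"uber geod\"atische Curven.
\newblock {\em Math. Ann.}, 20(3):357--454, 1882.

\bibitem{Lie1891}
S.~Lie.
\newblock {\em Vorlesungen \"uber Differentialgleichungen mit bekannten infinitesimalen Transformationen}.
\newblock Teubner, Leipzig, 1891.

\bibitem{Liouville}
R.~Liouville.
\newblock Sur les invariants de certaines \'equations diff\'erentielles et sur leurs applications.
\newblock {\em J. \'Ecole Polytechnique}, 59:7--76, 1889.

\bibitem{MMS}
G.~Manno, V.~Matveev, and F.~Salis.
\newblock Sophus Lie's problem on two-dimensional metrics with projective symmetries: completing the local classification.
\newblock arXiv:2609.05280, 2026.

\bibitem{MT}
V.~Matveev and M.~Troyanov.
\newblock The Binet--Legendre metric in Finsler geometry.
\newblock {\em Geom. Topol.}, 16(4):2135--2170, 2012.

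\bibitem{NO}
T.~Nagano and T.~Ochiai.
\newblock On compact Riemannian manifolds admitting essential projective transformations.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 33:233--246, 1986.

\bibitem{PU}
L.~Pestov and G.~Uhlmann.
\newblock Two dimensional compact simple Riemannian manifolds are boundary distance rigid.
\newblock {\em Ann. of Math. (2)}, 161(2):1093--1110, 2005.

\bibitem{Tab}
S.~Tabachnikov.
\newblock Remarks on magnetic flows and magnetic billiards, Finsler metrics and a magnetic analog of Hilbert's fourth problem.
\newblock In {\em Modern dynamical systems and applications}, pages 233--250. Cambridge Univ. Press, Cambridge, 2004.

\bibitem{Tresse}
A.~Tresse.
\newblock {\em D\'etermination des invariants ponctuels de l'\'equation diff\'erentielle ordinaire du second ordre $y''=\omega(x,y,y')$}.
\newblock Hirzel, Leipzig, 1896.

\bibitem{VT}
O.~Veblen and J.~M.~Thomas.
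\newblock Projective normal coordinates for the geometry of paths.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 11:204--207, 1925.

\end{thebibliography}

\end{document}
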